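\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\C{\mathbb C}\def\E{\mathbb E}\def\P{\mathbb P}
\def\T{\mathbb T}\def\D{\mathbb D}
\def\Ad{\operatorname{Ad}}\def\Tr{\operatorname{Tr}}\def\rad{\operatorname{rad}}
\def\g{\mathfrak g}\def\k{\mathfrak k}\def\p{\mathfrak p}\def\a{\mathfrak a}
\begin{document}

\title[Random gauge potentials and affine Weyl chambers]{Universality for strong random gauge potentials and Brownian motion in an affine Weyl chamber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the zero modes of a two-dimensional Dirac operator on a large cylinder. The gauge potential is a Brownian sheet in the Lie algebra of a compact simple group, sampled at integer times. When the strength of the disorder exceeds a constant depending only on the group, we prove that the zero modes have a scaling limit, and that it does not depend on this strength. Their radial part converges to the space-time Brownian motion with drift $\rho$ conditioned to stay in the affine Weyl chamber.
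\end{abstract}
\maketitle

\section{Introduction}

In \cite{D1} Defosseux introduced a space-time Brownian motion conditioned to stay in the Weyl chamber of an affine Lie algebra, and obtained it from tensor products of representations. Its drift is the Weyl vector $\rho$ because the characters are specialized along $\rho$. She later realized it, with an arbitrary drift, as the radial part of a Brownian sheet \cite{D2,D3}. These constructions are exactly solvable, and they do not single out $\rho$. In finite type this drift is distinguished: it gives the radial part of Brownian motion on a complex symmetric space (see \cite{BJ}), which governs products of random matrices. We show here that the affine process with drift $\rho$ governs a two-dimensional disordered system, with no adjustable parameter.

The framework is the following. Let $K$ be a compact, simple, simply connected group, with complexification $G$. Cut a cylinder of circumference $L$ into circular strips of width one, and put on the $j$-th strip the connection
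\begin{equation}\label{model}
A_j=\sqrt{g_1}\,\dot W_1+\dots+\sqrt{g_j}\,\dot W_j ,
\end{equation}
where the $\dot W_j$ are independent white noises on the circle, with values in the Lie algebra of $K$. This is a Brownian sheet sampled at discrete times. Equivalently, it is a two-dimensional Yang--Mills field whose area is carried by parallel circles. We consider the $G$-valued solutions of
\begin{equation}\label{dirac}
(\partial_x+i\partial_y-A)\,U=0 .
\end{equation}
They are the zero modes of a Dirac operator in a non-abelian random vector potential.

Physicists have predicted since \cite{NTW,MCW,CKT} that such a system forgets the strength of the disorder at large distances. It should then be described by the Wess--Zumino--Witten model on $G/K$ at level $-2h^\vee$; see \cite{BCKT}. Their arguments use replicas or supersymmetry, or take the disorder infinite from the outset. Related limiting objects have been constructed rigorously: invariant measures on loop groups by Pickrell \cite{P}, from Wiener measures whose variance tends to infinity, unitarising measures by Baverez \cite{B1,B2}, and the model for $SL_2(\C)$ by Guillarmou, Kupiainen and Rhodes \cite{GKR}. We know of no convergence theorem for a Gaussian non-abelian potential of fixed strength.

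We prove one. \emph{There is a constant $g_0$, depending only on $K$, such that the following holds as $L\to\infty$, for any choice of strengths $g_j\ge g_0$. The solution of \eqref{dirac} converges to an explicit diffusion on holomorphic $G$-valued functions (Theorem \ref{thmB}). Its radial part converges to the process of \cite{D1} (Theorem \ref{thmX}).} The radial part records the modulus of the cylinder and the monodromy of the solution which is unitary on both ends. Neither limit depends on the $g_j$, not even through a change of time. The simplicity of $K$ is essential, since for an abelian group the model is linear and remembers the $g_j$.

The convergence is that of finite-dimensional distributions, and the solution is observed in a region without disorder adjoining the strips. We do not treat small $g_j$, nor twisted affine algebras.

The proof has two parts. Removing the strips one by one produces a Markov chain on connections, a noisy version of the QR algorithm. Our main estimate is that it mixes in $O(\log L)$ steps, so that the limit has independent increments. Gauge invariance then determines their variance. We borrow the quasi-invariance of Wiener measure from \cite{MM}, and the averaging over root subgroups from \cite{P}. A Knizhnik--Zamolodchikov equation appears in \cite{B2} for exactly covariant measures. We use an approximate one at fixed disorder.

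The paper is organized as follows. Section \ref{sec2} recalls the conditioned process. Section \ref{sec3} defines the solutions and their radial part. In section \ref{sec4} we introduce the Markov chain and bound its moments, and in section \ref{sec5} we prove that it mixes. Section \ref{sec6} establishes a reflection principle for the affine Weyl group. The two theorems are proved in section \ref{sec7}.

\section{A conditioned space-time Brownian motion}\label{sec2}

Write $\g=\k\oplus\p$, $\p=i\k$, for the Lie algebra of $G$. Let $T\mapsto T^*$ be the antilinear map equal to $1$ on $\p$. The invariant form is normalized by $(\theta|\theta)=2$ for the highest root $\theta$, and $|T|^2=(T|T^*)$. Fix an Iwasawa decomposition $G=Ne^{\a}K$, and identify $\a$ with its dual. For $b\in G$, let $\|b\|$ be the operator norm of $\Ad b$. Thus $\|b\|=\|b^{-1}\|\ge1$, and $\log\|b\|$ is subharmonic along holomorphic maps. Unless indicated otherwise, $C$ and $c$ are positive constants depending only on $K$.

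We use the notation of \cite{Kac} for the untwisted affine algebra of $\g$. Its simple roots are $\alpha_0=\delta-\theta,\alpha_1,\dots,\alpha_l$, with reflections $s_i$, and $\rho=h^\vee\Lambda_0+\bar\rho$. Points of $\R\Lambda_0+\a$ are written $\lambda=\tau\Lambda_0+\bar\lambda$, where $\tau=(\delta|\lambda)$ is the level. The affine Weyl group acts on them modulo $\delta$. The chamber is $\mathcal C=\{\lambda:(\alpha_i|\lambda)\ge0,\ 0\le i\le l\}$. For $\tau>0$, the map $\lambda\mapsto e^{2\pi i\bar\lambda/\tau}$ identifies the points of $\mathcal C$ of level $\tau$ with the conjugacy classes of $K$.

Let the level grow at speed $h^\vee$, and let $\bar\lambda$ be a standard Brownian motion with drift $\bar\rho$. By \cite[Proposition 6.1]{D1} and the denominator identity, this process stays in $\mathcal C$ forever with probability $\prod_{\alpha>0}(1-e^{-(\alpha|\lambda)})^{\operatorname{mult}\alpha}$. The conditioned process $(X_t)$ therefore lives in the interior of $\mathcal C$ and has generator
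\begin{equation}\label{gen}
\mathcal A=h^\vee\partial_\tau+\tfrac12\Delta+\partial_{\bar\rho}+\sum_{\alpha>0\ \mathrm{real}}\frac{\partial_{\bar\alpha}}{e^{(\alpha|\lambda)}-1}.
\end{equation}

We will use the standard diffusion approximation \cite[Chapter 11]{SV}. Let operators $\mathcal A_t$ with smooth coefficients generate a diffusion which does not explode. Consider Markov chains with the same starting point, indexed by partitions whose mesh tends to $0$. Suppose that for every $f\in C_c^\infty$ the mean increment of $f$ from $t$ to $t'$ is $(t'-t)(\mathcal A_tf+o(1))$, locally uniformly. Then the chains converge in law to the diffusion.

\section{A boundary value problem}\label{sec3}

Let $\T=\R/L\Z$, with $L\ge10$. Consider a connection $Y=a+\sqrt g\,\dot W$, where $a:\T\to\k$ is continuous and $\dot W$ is a standard white noise on $\T$. Its \emph{transport} is a solution $\Gamma:\R\to K$ of
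$$d\Gamma=(a\,dx+\sqrt g\,dW)\circ\Gamma .$$
It is $\frac13$-H\"older, and $\Gamma(x+L)=\Gamma(x)M$ for some $M\in K$. It is defined for all $a$ at once, because the transport of $Y+v$ is $\Gamma m$, where $m'=(\Ad(\Gamma^{-1})v)m$.

Put $w=x+iy$ and $\zeta=e^{2\pi iw/L}$. The \emph{cap} $\{y\ge0\}$, completed at infinity, is the closure of the unit disc $\D$, and carries the zero connection. For $j\ge1$ the strip $\{-j\le y\le1-j\}$ carries the connection \eqref{model}, with transport $\Gamma_j$. The $g_j\ge2$ are deterministic and may depend on $L$. A \emph{frame} is a continuous $G$-valued function $U$, holomorphic on the cap, such that $\Gamma_j(x)^{-1}U(x+iy)$ is holomorphic on the $j$-th strip. This is the meaning of \eqref{dirac}.

By Birkhoff factorization of H\"older loops, local frames are the sections of a holomorphic $G$-bundle. We recall Donaldson's theorem \cite{Don}: for a holomorphic vector bundle on a compact Riemann surface with non-empty boundary, every smooth Hermitian metric on the boundary extends uniquely to a flat metric. By uniqueness the extension commutes with tensor operations, so the same holds for reductions of a $G$-bundle to $K$. We apply this twice.

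First, there is a unique frame $U_n$ on the disc $\{y\ge-n\}$ which is $K$-valued on the boundary and belongs to $Ne^\a$ at $\zeta=0$. We write $\beta_n$ for its restriction to $\D$. It is a random element of the group $\mathcal B$ of holomorphic maps $\D\to G$, with the topology of locally uniform convergence.

Second, let $\tau>0$, $\tau+\tau'>0$, and let $b$ be a $G$-valued function, holomorphic near the circle $|\zeta|=e^{-\tau/2}$. On the annulus $e^{-\tau/2}\le|\zeta|\le e^{\tau'/2}$ there is a multivalued holomorphic $V$ such that $bV$ is $K$-valued on the inner circle and $V$ is $K$-valued on the outer one. It is unique up to a right factor in $K$. The \emph{radial part} $\rad(b,\tau,\tau')$ is the point of $\mathcal C$ of level $\tau+\tau'$ given by the conjugacy class of the monodromy of $V$. The linearization of Donaldson's problem is the Dirichlet problem for a covariant Laplacian, which is invertible. Hence $\rad$ is continuous, and it is smooth where its value is interior to $\mathcal C$.

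Now fix $\lambda_0=\tau_0\Lambda_0+\bar\lambda_0$ in the interior of $\mathcal C$. Replace the cap by the collar $\{0\le y\le\tau_0L/4\pi\}$ with the constant connection $A_0=2\pi i\bar\lambda_0/(L\tau_0)$, and add $A_0$ to every $A_j$. On the collar and the first $n$ strips, take the multivalued frame which is $K$-valued on both boundary circles. Its monodromy defines a point
$$\lambda^L(n)\in\mathcal C,\qquad\text{of level }\tau_0+4\pi n/L,$$
and $\lambda^L(0)=\lambda_0$. Multiplication by $|\zeta|^{\bar\lambda_0/\tau_0}$ makes frames on the collar holomorphic. Therefore
\begin{equation}\label{radbeta}
\lambda^L(n)=\rad\big(e^{\bar\lambda_0/2}\beta_n,\ \tau_0,\ 4\pi n/L\big),
\end{equation}
where $\beta_n$ is computed with the connections $A_0+A_j$ on the strips.

\begin{lem}\label{gauge}
Let $\ell$ be a smooth $K$-valued function on the unit circle. Modulo constant right factors, the laws of $(\ell\Gamma_j)_j$ and $(\Gamma_j)_j$ are equivalent. Both densities have second moment at most $e^{C_\ell/L}$, where $C_\ell$ depends only on $\sup|\ell'|$. The same holds for the addition of $A_0$ to all the $A_j$.
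\end{lem}
\begin{proof}
Multiplication by $\ell$ rotates the white noises, which preserves their law, and adds $(\partial_x\ell)\ell^{-1}$ to every $A_j$. This is a Cameron--Martin shift of $\dot W_1$ whose squared norm is $O(1/L)$. So is the addition of $A_0$.
\end{proof}

\section{A Markov chain on the set of connections}\label{sec4}

\subsection{The chain}
Consider a single strip, carrying $Y=a+\sqrt g\,\dot W$ with $g\ge2$. Translate so that the strip is $\{0\le y\le1\}$ and the cap is $\{y\ge1\}$. Let $U$ be the frame, normalized as above, and let $b(Y)\in\mathcal B$ be its restriction to the cap. On the strip, $u=\Gamma^{-1}U$ is holomorphic. It is $K$-valued on $\R$, and extends across $\R$ by reflection. We put
$$\Phi(Y)=-u^{-1}u'\big|_{y=0}.$$
This is the connection $Y$ read in the gauge $U|_{y=0}$. It is periodic and smooth.

The frame of $Y+v$, for $v$ bounded, is $U$ times the solution of a $\bar\partial$-equation with bounded coefficient $\Ad(U^{-1})v$. By the implicit function theorem in $W^{1,4}$ it is a $C^1$ function of $v$, and so is $\Phi$. Its variation $\eta=U^{-1}\delta U$ is the unique bounded solution of
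\begin{equation}\label{lin}
(\partial_x+i\partial_y)\eta=1_{y<1}\Ad(U^{-1})v,\qquad \eta|_{y=0}\in\k,\qquad\eta(i\infty)\in\mathfrak n+\a .
\end{equation}

Let $\mathcal F_j=\sigma(W_1,\dots,W_j)$ and $q=e^{-2\pi/L}$.

\begin{lem}\label{chain}
There are white noises $\dot W_j'$, each $\mathcal F_j$-measurable and independent of $\mathcal F_{j-1}$, with the following property. Put $a_0=0$, $Y_j=a_{j-1}+\sqrt{g_j}\,\dot W_j'$, $a_j=\Phi(Y_j)$ and $b_j=b(Y_j)$. Then
$$\beta_n(\zeta)=b_1(\zeta)\,b_2(q\zeta)\cdots b_n(q^{n-1}\zeta).$$
\end{lem}
\begin{proof}
Let $k_n=\Gamma_nu_n$ be the boundary value of $U_n$. Then $k_n^{-1}\Gamma_{n+1}=u_n^{-1}\Gamma_n^{-1}\Gamma_{n+1}$ is the transport of
$$Y_{n+1}=-u_n^{-1}u_n'+\sqrt{g_{n+1}}\Ad(k_n^{-1})\dot W_{n+1}.$$
Let $U$ be the frame of this single strip. The function equal to $U_n\,b_{n+1}(q^n\zeta)$ for $y\ge-n$, and to $k_nU$ on the last strip, has the properties which define $U_{n+1}$. The lemma follows by induction.
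\end{proof}

\subsection{Moments}
We return to a single strip, with $a$ deterministic. Put
$$[a](x)=\sum_{n\in\Z}\frac1{1+n^2}\sup_{|x'-x-n|\le1}|a(x')|.$$

\begin{lem}\label{barrier}
Let $0<\varepsilon\le1$, and let $P$ be the Poisson integral of the half-plane $\{y>1-\varepsilon\}$. On this half-plane $\log\|U\|\le P[\log\|U\|]+\Psi$, for a random function $\Psi\ge0$ with the following properties.
\begin{enumerate}
\item If $\varepsilon=1$, then $\sup\Psi$ has all exponential moments. Hence $\sup\|U\|$ has all moments.
\item If $\varepsilon=1/g$, then $\E e^{r\Psi(x+iy)}\le C_re^{Cr[a](x)/g}$ for $r\ge1$ and $1-\varepsilon\le y\le1$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $\psi=\log\|U\|$ is continuous, including at $i\infty$, and subharmonic off the line $y=1$. Call an interval $I$ \emph{good} if
$$|\Ad\Gamma(x)-\Ad\Gamma(x')|\le c_0(|x-x'|/|I|)^{1/4}\quad\text{for }x,x'\in I,$$
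and \emph{bad} otherwise. Suppose that $I$ is good, has length $8\sigma$ and contains $[x-2\sigma,x+2\sigma]$. The Cauchy integral is bounded on $C^{1/4}$. So for $c_0$ small, a cutoff and a Neumann series give a matrix function $f$ on the disc $D$ of center $x+i$ and radius $\sigma$, holomorphic off $y=1$, with boundary values $f_+=(\Ad\Gamma)f_-$ and with $|f^{\pm1}|\le2$. The function equal to $f^{-1}\Ad U$ above the line and to $f^{-1}\Ad u$ below is holomorphic on $D$. Hence
\begin{equation}\label{submean}
\psi(x+i)\le(\text{mean of $\psi$ on $\partial D$})+2\log2 .
\end{equation}

Choose $\sigma_0\in[\varepsilon/2,\varepsilon]$ dividing $L$. Put $\sigma_n=2^{-n}\sigma_0$ and $I_{n,j}=[(j-4)\sigma_n,(j+4)\sigma_n]$. Only finitely many of these intervals are bad modulo $L$. Let $\mathcal G$ be the Green function of the half-plane, and put
$$\varrho=\frac1\varepsilon+\sum_{I_{n,j}\ \mathrm{bad}}\frac{1_{I_{n,j}}}{|I_{n,j}|},\qquad\Psi(z)=16\int_\R\mathcal G(z,x'+i)\varrho(x')\,dx'.$$
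Given $x$, take the least $n$ for which the interval $I_{n,j}$ with center nearest to $x$ is good. Then \eqref{submean} holds with $\sigma=\sigma_n$, and $\varrho\ge1/(16\sigma_n)$ on $[x-\sigma_n,x+\sigma_n]$. So $\Psi(x+i)$ exceeds its mean on $\partial D$ by at least $2>2\log2$. It follows that $\psi-P\psi-\Psi$ has no maximum on the line $y=1$. It is subharmonic elsewhere and vanishes on the boundary, so it is nonpositive.

It remains to bound $\Psi(z)$ for $z=x+iy$ with $y\le1$. There $\mathcal G(z,x'+i)\le\frac12\log(1+4\varepsilon^2/|x-x'|^2)$. Write $\Gamma=\Gamma^a\gamma$, where $\Gamma^a$ is the transport of $a$ and $\gamma$ is a Brownian motion on $K$ with speed $g$. If $I$ is bad, then either $|I|\sup_I|a|\ge c$, or $I$ is bad for $\gamma$ with the constant $c_0/2$. The term $1/\varepsilon$ and the intervals of the first kind contribute at most $C+C\varepsilon[a](x)$ to $\Psi(z)$.

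An interval $I_{n,j}$ is of the second kind with probability at most $Ce^{-c2^n/(g\varepsilon)}$, independently for intervals which are disjoint in $\T$. The contribution $\Psi_n(z)$ of generation $n$ is a weighted sum of the indicators of these events. The weights are at most $C(n+1)$, and their sum is at most $C2^n$. Splitting the intervals into boundedly many disjoint families, we get
$$\log\E e^{r\Psi_n(z)}\le Cr2^ne^{Cr(n+1)}e^{-c2^n/(g\varepsilon)}.$$
H\"older's inequality with exponents $(n+1)(n+2)$ gives (2). For (1), bound $\sup\Psi_n$ by $C(n+1)$ times the number of such intervals modulo $L$, and argue in the same way.
\end{proof}

The next bounds are uniform in $L$. The gain $c$ in the exponents is what will make the chain contract.

\begin{prop}\label{moments}
For $0\le y<1$ and $s=1-y$,
\begin{align}
\big(\E\|u(x+iy)\|^{3/2}\big)^{2/3}&\le Cs^{-1+c}\qquad\text{if }s\ge1/g,\label{m1}\\
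\big(\E\|u(x+iy)\|^{5/4}\big)^{4/5}&\le Cs^{-1+c}e^{C[a](x)/g},\label{m2}\\
\E\,e^{c[\Phi(Y)](x)}&\le C.\label{m3}
\end{align}
\end{prop}
\begin{proof}
Fix $z=x_0+iy$ with $0<y<1$. All matrices act in the adjoint representation. Let $(T_j)$ be an orthonormal basis of $\p$, and put
$$H=u(z)u(z)^*,\quad\varphi=\Tr H,\quad J=u'(z)u(z)^{-1},\quad\mu_j=\Tr(T_jH),\quad\mu=\sum\mu_jT_j .$$
Then $\sum T_j^2=2h^\vee$ and $\sum T_j[T_j,J]=h^\vee J$. Diagonalizing $H$, we see that $[\mu,H]=0$, that $|\mu|\le C\varphi$, and that $|\mu|\ge c\varphi$ when $\varphi\ge2\dim\g$.

\emph{A meromorphic gauge transformation.} For $T\in\g$ put
\begin{align*}
\Theta_0(w)&=\tfrac\pi2\,T\coth\tfrac{\pi(w-z)}2-\tfrac\pi2\,T^*\coth\tfrac{\pi(w-\bar z)}2,\\
\Theta(w)&=\Theta_0(w)+\sum_{n\ne0}\Ad(M^n)\big(\Theta_0(w+nL)-\Theta_0(\operatorname{sgn}(n)\infty)\big).
\end{align*}
The function $\Theta$ is $\k$-valued on both sides of the strip, and $\Theta'(w+L)=\Ad(M^{-1})\Theta'(w)$. So $\delta\Gamma=-\Gamma(x)\Theta(x+i)$ is the variation induced by the periodic function $v=-\Ad(\Gamma)\Theta'(\cdot+i)$. Put $R=u(z)^{-1}Tu(z)$ and
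$$\Xi(w)=\tfrac\pi LR\cot\tfrac{\pi(w-z)}L-\tfrac\pi LR^*\cot\tfrac{\pi(w-\bar z)}L+\text{a constant in }\k .$$
Then $\delta u=\Theta u-u\Xi$ on the strip, and $\delta U=-U\Xi$ on the cap. Indeed the poles cancel, the resulting $\delta U$ is periodic and continuous, and it satisfies \eqref{lin} for a suitable constant.

We evaluate at $w=z$, and write $\mathcal D_T$ for the part of the variation which is $\C$-linear in $T$. With $\omega_1=\frac\pi2\cot\pi y$ and $\omega_2=\frac\pi L\coth\frac{2\pi y}L$, we find
$$\mathcal D_TH=[T,J]H+i\omega_2TH-i\omega_1HT+E_1H+HE_2 .$$
The matrices $E_i$ come from the terms $n\neq0$, and are $O(|T|)$. Note that $\omega=\omega_2-\omega_1=\frac1{2s}+O(1)$. Also $\Tr(JH)=\partial_z\varphi$ and $\Tr([\mu,J]H)=0$. Hence, for $\frac34\le r\le\frac45$,
\begin{equation}\label{KZ}
\sum_j\mathcal D_{T_j}(r\varphi^{r-1}\mu_j)=h^\vee\partial_z\varphi^r+i\omega r\varphi^r\Big(2h^\vee-(1-r)\frac{|\mu|^2}{\varphi^2}\Big)+O(\varphi^r).
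\end{equation}

\emph{Integration by parts.} View $\Gamma$ as a path on $[x_0-L/2,x_0+L/2]$ with a uniform initial value, which does not change $\|u\|$. Let $S$ be a deterministic smooth $\k$-valued function on this interval, and let $\delta_S$ be the derivative along $\Gamma e^{-\epsilon S}$. Girsanov's theorem gives $\E[\delta_SF]=\E[FZ_S]$, where
$$Z_S=-g^{-1/2}\int\langle\Ad(\Gamma)S',dW\rangle$$
is a centered Gaussian variable of variance $\|S'\|_2^2/g$. This is valid when $F$ and $\delta_SF$ are square integrable. For the functions used here, that follows from Lemma \ref{barrier}(1) and \eqref{lin}.

The term $\Theta_0(\cdot+i)$ is deterministic, and its derivative has $L^2$ norm $O(s^{-3/2})$. The $n$-th term of $\Theta$ is a sum of deterministic functions of $C^1$ and $H^1$ norm $O(e^{-|n|})$, multiplied by matrix coefficients of $\Ad M^n$. We absorb these coefficients in $F$. Their own variations are $O(|n|e^{-|n|})$. Thus, for $|T|=1$,
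$$|\E\,\mathcal D_TF|\le C\,\E\big[|F|(1+g^{-1/2}s^{-3/2}Z)\big],$$
where $Z\ge0$ has each exponential moment bounded by a constant. The imaginary part of \eqref{KZ} now gives, for some $c_1\in(0,1)$,
$$\partial_y\E\varphi^r\le\Big(\frac{2r-c_1}s+C\Big)\E\varphi^r+\frac Cs+\frac{C_1}{\sqrt g\,s^{3/2}}\E[\varphi^rZ].$$

\emph{Closing the inequality.} For $\vartheta>0$ we have $\varphi^rZ\le\vartheta\varphi^r\log\varphi+Ze^{Z/\vartheta}$. Take $\vartheta=c_1/(40C_1)$, and let the exponent vary:
$$r(y)=\tfrac34+2C_1\vartheta-C_1\vartheta\int_0^yg^{-1/2}(1-y')^{-3/2}dy'.$$
For $s\ge1/g$ it stays in $[\frac34,\frac34+\frac{c_1}{20}]$, and its derivative cancels the term $\varphi^r\log\varphi$. So $m(y)=\E\varphi^{r(y)}$ satisfies
$$m'\le\Big(\frac{3-c_1}{2s}+C\Big)m+\frac Cs,\qquad m(0)\le\dim\g .$$
Hence $m\le Cs^{-(3-c_1)/2}$. Since $\|u\|^2\le\varphi$, this proves \eqref{m1}.

For $s<1/g$, Lemma \ref{barrier} with $\varepsilon=1/g$ and Jensen's inequality give $\|u\|\le e^\Psi P[\|u\|]$. So \eqref{m2} follows from \eqref{m1} and H\"older's inequality.

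Finally $\log\|u\|$ is subharmonic on $0<y<\frac12$. It vanishes on $y=0$, where its normal derivative is the operator norm of $\operatorname{ad}\Phi(Y)$. Therefore
$$|\Phi(Y)(x)|\le C\int e^{-|x-x'|}\log\|u(x'+i/2)\|\,dx',$$
and $[\Phi(Y)](x)$ obeys the same bound with the kernel $(1+|x-x'|^2)^{-1}$. Jensen's inequality and \eqref{m1} give \eqref{m3}.
\end{proof}

\section{Mixing of the Markov chain}\label{sec5}

Let $p=9/8$, and let $\kappa$ be the constant $c$ of \eqref{m3} divided by $20$. Put
$$\mathcal N(a,v)=\int_\T e^{\kappa[a](x)}|v(x)|^p\,dx .$$

\begin{prop}\label{contraction}
There is $g_0=g_0(K)$ such that for $g\ge g_0$, $L\ge10$ and all continuous $a,v:\T\to\k$, the derivative $\delta\Phi$ of $\Phi$ at $Y=a+\sqrt g\,\dot W$ in the direction $v$ satisfies
$$\E\,\mathcal N(\Phi(Y),\delta\Phi)\le\tfrac12\,\mathcal N(a,v).$$
\end{prop}
\begin{proof}
The point is that $f=\Ad(\Gamma^{-1})v$ oscillates rapidly. Fix a smooth function $\varrho_1$ of integral one, supported in $[-1,1]$, and put $\varrho_2=1_{(0,\infty)}-\int_{-\infty}^{\cdot}\varrho_1$. Let $f_i=f*\varrho_i$, so that $f_2'=f-f_1$. Writing $\Gamma=\Gamma^a\gamma$ as before, we get
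$$|\E\langle f(x),f(x')\rangle|\le e^{-h^\vee g|x-x'|}|v(x)||v(x')|\qquad\text{for }|x-x'|\le2 .$$
Let $n_v(x)$ be the $L^p$ norm of $v$ on $[x-1,x+1]$, and let $f_*=|f_1|+|f_1'|+|f_2|$. Young's inequality gives $\E f_*(x)^2\le Cg^{-2/9}n_v(x)^2$. Since $f_*\le Cn_v$ surely,
\begin{equation}\label{osc}
\big(\E f_*(x)^{15/2}\big)^{2/15}\le Cg^{-c}n_v(x).
\end{equation}

Let $s_0\le\frac14$, and assume $g\ge1/s_0$. Let $\chi(y)\in[0,1]$ be smooth, equal to $1$ for $y\le1-2s_0$ and to $0$ for $y\ge1-s_0$. Write the solution of \eqref{lin} as
$$\eta=\chi\Ad(u^{-1})(f_2-iyf_1)+\xi .$$
Then $\xi$ is periodic, satisfies the same boundary conditions as $\eta$, and solves $(\partial_x+i\partial_y)\xi=1_{y<1}\phi$, where
$$\phi=\Ad(u^{-1})\big((1-\chi)f+iy\chi f_1'-i\chi'(f_2-iyf_1)\big).$$
Let $\xi_0=\xi|_{y=0}$. On $y=0$ we have $u^{-1}\delta u=\eta-\Ad(u^{-1})\Gamma^{-1}\delta\Gamma$, and $(\Gamma^{-1}\delta\Gamma)'=f$. Differentiating $\Phi=-u^{-1}u'$ gives
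\begin{equation}\label{dPhi}
\delta\Phi=\Ad(u^{-1})f_1-\xi_0'+[\Phi,\xi_0].
\end{equation}

For a frequency $k\in\frac{2\pi}L\Z$ with $k<0$,
$$\hat\xi_0(k)=i\int_0^1e^{-|k|y}\hat\phi(k,y)\,dy .$$
For $k=0$ the same formula holds after projection on $\k$ along $\mathfrak n+\a$. The positive frequencies are determined by $\xi_0^*=-\xi_0$. Let $\|\cdot\|_*$ be the norm of $L^p(\T;L^{5/4}(\P))$. The projection on negative frequencies is bounded for this norm \cite{BCP}, uniformly in $L$ by scaling. The Poisson kernel at height $y$ has $L^1$ norm $1$, and its derivative has $L^1$ norm at most $C/y$. Therefore
$$\|\xi_0\|_*+\|\xi_0'\|_*\le C\int_0^1\|\phi(\cdot,y)\|_*\frac{dy}y .$$

The first term of $\phi$ is supported in $y\ge1-2s_0$, and $|f|=|v|$. By \eqref{m2} it contributes at most $Cs_0^c\,\mathcal N(a,v)^{1/p}$, provided that $g$ is so large that $Cp/g\le\kappa$. The other terms are supported in $y\le1-s_0$, and are bounded by $C_{s_0}\,y\,\|u\|f_*$. By \eqref{m1}, \eqref{osc} and H\"older's inequality, they contribute at most $C_{s_0}g^{-c}\|v\|_p$. Also $\|f_1\|_*\le Cg^{-c}\|v\|_p$.

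By \eqref{m3}, the variable $e^{\kappa[\Phi](x)}(1+|\Phi(x)|)^p$ has a bounded tenth moment. So \eqref{dPhi} and H\"older's inequality give
$$\big(\E\,\mathcal N(\Phi,\delta\Phi)\big)^{1/p}\le C\big(s_0^c+C_{s_0}g^{-c}\big)\mathcal N(a,v)^{1/p}.$$
We choose $s_0$ small, and then $g_0$ large.
\end{proof}

From now on $g_j\ge g_0$ for all $j$. Let $(Y^m_j)_{j>m}$ be the chain of Lemma \ref{chain} restarted from the zero connection at time $m$.

\begin{prop}\label{mixing}
Let $m\ge0$ and $k\ge1$. The total variation distance between the law of $(Y_j)_{j>m+k}$ given $\mathcal F_m$ and the law of $(Y^m_j)_{j>m+k}$ has expectation at most $CL2^{-k/2}$.
\end{prop}
\begin{proof}
For $\epsilon\in[0,1]$, run the chain from $\epsilon a_m$ at time $m$, always with the same noises. Call it $a_j^\epsilon$. Proposition \ref{contraction} and \eqref{m3} give
$$\E\,\mathcal N(a^\epsilon_{m+k},\partial_\epsilon a^\epsilon_{m+k})\le2^{-k}\,\E\,\mathcal N(\epsilon a_m,a_m)\le CL2^{-k}.$$
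So $d=a^1_{m+k}-a^0_{m+k}$ satisfies $\E\|d\|_p^p\le CL2^{-k}$. Moreover $\E\|d\|_\infty\le CL$ by \eqref{m3}. Interpolating, we get $\E\|d\|_2\le CL2^{-k/2}$. Given $\mathcal F_{m+k}$, the variables $Y_{m+k+1}$ and $Y^m_{m+k+1}$ are white noises with shifts differing by $d$. Their laws are therefore at distance at most $\|d\|_2$. The later terms are obtained from them by the same Markov kernel.
\end{proof}

\section{A reflection principle}\label{sec6}

A \emph{limit law of level} $\tau\ge0$ is a weak limit on $\mathcal B$ of the laws of $\beta_n$, along a sequence with $L\to\infty$ and $4\pi n/L\to\tau$, for any choice of the $g_j$. The laws of $\beta_n$ are invariant under rotations of $\D$, and the laws of the cosets $\beta_nK$ are invariant under left multiplication by $K$.

Define $\mathcal I(b)\in\a$ by $b\in Ne^{-\mathcal I(b)/2}K$. We have
\begin{equation}\label{iwa}
(\log\|b\|)^4\le C\int_K|\mathcal I(kb)|^4dk .
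\end{equation}
Near $K$ this follows by linearization. Elsewhere, note that $e^{(\theta|\mathcal I(kb))}=|\Ad(kb)^{-1}e_\theta|^2$ for a unit highest root vector $e_\theta$. This variable is at most $\|b\|^2$, and its mean is $\Tr\Ad(bb^*)/\dim\g$. The mean exceeds $1$ for $b\notin K$, and it is at least $c\|b\|^2$, which gives \eqref{iwa}.

For $z\in\D$ put
$$\tau_z=2\log\frac{e^\tau-|z|^2}{e^{\tau/2}(1-|z|^2)}.$$

\begin{prop}\label{reflection}
The laws of $\beta_n$, for $n/L$ bounded, are tight. Under a limit law of level $\tau$, for every $z\in\D$ and every $\varpi$ in $h^\vee$ times the coroot lattice,
\begin{equation}\label{laplace}
\E\,e^{(\varpi|\mathcal I(\beta(z)))}=\exp\Big(\frac{\tau_z}{h^\vee}\big((\varpi|\bar\rho)+\tfrac12|\varpi|^2\big)\Big).
\end{equation}
\end{prop}
\begin{proof}
Take $\tau=4\pi n/L$ and $\lambda=\tau_z\Lambda_0+\mathcal I(\beta_n(z))$. For each $i$ we construct a random gauge transformation after which
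\begin{equation}\label{refl}
\E F(s_i\lambda)=\E\big[F(\lambda)e^{-(\alpha_i|\lambda)}\big]\qquad\text{for all }F\ge0 .
\end{equation}
We use the following fact. Let $S\in SL_2(\C)$, and let $k$ be uniform in $SU(2)$. Then the squared norm $e^{t/2}$ of a given row of $kS$ is uniform on an interval $[\varsigma^{-2},\varsigma^2]$. So $t$ has a density proportional to $e^{t/2}$ on a symmetric interval, or is zero.

For $i\ge1$, multiply by a uniform element of the subgroup $SU(2)$ of the root $\alpha_i$. This moves $\lambda$ along $\alpha_i$, and the fact applies to $t=(\alpha_i|\lambda)$. This gives \eqref{refl}.

For $i=0$, put $R=e^{\tau/2}$ and consider the Blaschke factors of the cap and of the whole disc,
$$\sigma=\frac{\zeta-z}{1-\bar z\zeta},\qquad\tilde\sigma=\frac{R(\zeta-z)}{R^2-\bar z\zeta}.$$
Their ratio $r=\sigma/\tilde\sigma$ is holomorphic at $z$, with $r(z)=e^{\tau_z/2}$. Let $\iota_\theta:SL_2(\C)\to G$ be the homomorphism of the highest root, and put
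$$\iota(S)=\iota_\theta\begin{pmatrix}S_{11}&S_{12}/\sigma\\ S_{21}\sigma&S_{22}\end{pmatrix}.$$
Define $\tilde\iota$ in the same way with $\tilde\sigma$. Near $z$ we have $\tilde\iota(S)=r^{\theta^\vee/2}\iota(S)r^{-\theta^\vee/2}$.

Multiply $U_n$ on the right by an element of $K$, so that $\beta_n(z)\in Ne^\a$. We use the Levi decomposition of the minimal parabolic subgroup of $\alpha_0$ in the group of formal loops at $z$ \cite[Chapters 6 and 13]{Ku}. It gives
$$\beta_n\,r^{\theta^\vee/2}=\iota(S)\,e^{\mathsf h}\,\mathsf n .$$
Here $S$ is lower triangular with $S_{11}^2=e^{(\alpha_0|\lambda)/2}$, and $\mathsf h\in\a$ is orthogonal to $\theta$. The factor $\mathsf n$ lies in the pro-unipotent radical, whose elements are regular and $N$-valued at $z$, and which $\iota(SL_2(\C))$ normalizes.

Given $k\in SU(2)$, choose $k'\in SU(2)$ so that $kSk'^{-1}$ is lower triangular with positive diagonal. Then $\iota(k)\beta_n\tilde\iota(k')^{-1}$ has no pole at $z$. Let $\ell$ be the restriction of $\iota(k)$ to the unit circle. Extend $\iota(k)$ to the strips by $\ell(x)$. Then $\iota(k)U_n\tilde\iota(k')^{-1}$ is a frame for the transports $\ell\Gamma_j$, and it is $K$-valued on $|\zeta|=R$. For this frame, $\mathsf h$ is unchanged and $e^{(\alpha_0|\lambda)/2}$ is the squared norm of the first row of $kS$. Taking $k$ uniform gives \eqref{refl}.

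Identity \eqref{refl} implies $\P((\alpha_i|\lambda)<-t)\le e^{-t}$ for $t\ge0$. By Lemma \ref{gauge} and the Cauchy--Schwarz inequality, this probability is at most $Ce^{-t/2}$ without the gauge transformation, locally uniformly in $z$. These bounds for $i=0,\dots,l$ give exponential tails for $|\mathcal I(\beta_n(z))|$. By \eqref{iwa}, $\E\log\|\beta_n(z)\|$ is locally bounded. Subharmonicity and Montel's theorem give tightness.

By Lemma \ref{gauge}, the gauge transformations change the law by $o(1)$ in total variation. So \eqref{refl} holds under every limit law, for all $i$. Since $s_i\rho=\rho-\alpha_i$, it shows that $\E e^{(w\rho-\rho|\lambda)}$ does not change when $w$ is replaced by $s_iw$. This expectation therefore equals $1$ on the whole affine Weyl group. For the translation $w=t_\alpha$ we have
$$w\rho-\rho=h^\vee\alpha-\big((\bar\rho|\alpha)+\tfrac12h^\vee|\alpha|^2\big)\delta,$$
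which gives \eqref{laplace}.
\end{proof}

At level zero, \eqref{laplace} forces $\mathcal I(\beta(z))=0$. By \eqref{iwa}, $\beta$ is then $K$-valued, hence constant. So \emph{the only limit law of level zero is the Dirac mass at $1$.}

We now describe the limit laws of small level. Let $\beta^\circ$ be the element of $\beta K$ with $\beta^\circ(0)\in e^\p$. Its law is invariant under rotations and under conjugation by $K$. For a function $F(\xi)$ of a $\g$-valued holomorphic function $\xi$, put
$$\mathcal LF=\frac18\sum_j\partial^2_{T_j}F(0)+\frac14\sum_{k\ge1}\sum_E\partial^2_{E\zeta^k}F(0),$$
where $E$ runs over a real orthonormal basis of $\g$.

\begin{prop}\label{expansion}
Let $r_0<1$. Let $F(b,\tau')$ be a bounded function of $\tau'$ and of the restriction of $b\in\mathcal B$ to $|\zeta|\le r_0$. Suppose that $F(e^\xi,\tau')$ is $C^3$ near $(0,0)$ for the supremum norm on this disc. Then as $t\to0$, under the limit laws of level $h^\vee t$,
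$$\E F(\beta^\circ,h^\vee t)=F(1,0)+t\big(h^\vee\partial_{\tau'}F(1,0)+\mathcal L[F(e^\xi,0)]\big)+o(t).$$
The error is uniform over these laws, and over $F$ with given bounds on a given neighbourhood.
\end{prop}
\begin{proof}
Constants may depend on radii $r_0<r_1<r_2<1$. By \eqref{laplace}, polynomials in $e^{\pm(\varpi|\mathcal I(\beta(z)))}$ have the same means as for a Gaussian vector. So, locally uniformly in $z$,
\begin{equation}\label{24}
\begin{aligned}
\E\big(e^{(\varpi|\mathcal I(\beta(z)))}-1\big)^2&=t|\varpi|^2\frac{1+|z|^2}{1-|z|^2}+O(t^2),\\
\E\big(e^{(\varpi|\mathcal I(\beta(z)))}-1\big)^4&=O(t^2).
\end{aligned}
\end{equation}
Using both signs of $\varpi$, we get $\E|\mathcal I(\beta(z))|^4=O(t^2)$. By \eqref{iwa} and subharmonicity, $D=\sup_{|\zeta|\le r_2}\log\|\beta\|$ satisfies $\E D^4=O(t^2)$.

Suppose that $D\le\epsilon$, a small constant. Then $\dim\g\le\Tr\Ad(\beta\beta^*)\le\dim\g+CD^2$ on $|\zeta|\le r_2$. Parseval's identity on $|\zeta|=r_2$ shows that the non-constant part of $\Ad\beta^\circ$ is $O(D)$ on $|\zeta|\le r_1$. Hence $\beta^\circ=e^\xi$ on this disc, with $\sup|\xi|\le CD$. When $D>\epsilon$, which has probability $O(t^2)$, we put $\xi=0$.

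Write $\xi=\sum\xi_k\zeta^k$, with $\xi_0\in\p$. By the two invariances and Schur's lemma, $\xi$ is centered, distinct coefficients are uncorrelated, and each coefficient has a scalar covariance. Precisely, $\E|(\xi_k|T)|^2=\sigma_k^2|T|^2$ for $T\in\p$, and the real and imaginary parts of $\xi_k$, $k\ge1$, are uncorrelated with equal variances. Cauchy's inequalities give $\sigma_k^2\le Ctr_1^{-2k}$.

On $\{D\le\epsilon\}$ we have $(\varpi|\mathcal I(\beta(z)))=-(\varpi|\xi(z)+\xi(z)^*)+O(D^2)$. So \eqref{24} yields, for $|z|<r_1$,
$$4\sigma_0^2+2\sum_{k\ge1}\sigma_k^2|z|^{2k}=t\Big(1+2\sum_{k\ge1}|z|^{2k}\Big)+O(t^{3/2}).$$
By Vitali's theorem, $\sigma_0^2/t\to\frac14$ and $\sigma_k^2/t\to1$ for each $k\ge1$. We conclude by Taylor's formula. Its remainder is $O(t^{3/2})$, and its $k$-th second-order term is $O(t(r_0/r_1)^{2k})$.
\end{proof}

\section{Scaling limit of the frames and of their radial part}\label{sec7}

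Put $n(t)=\lfloor h^\vee Lt/4\pi\rfloor$ and $\beta_{m,n}(\zeta)=b_{m+1}(\zeta)\cdots b_n(q^{n-m-1}\zeta)$. Fix a countable dense set of times containing $0$.

\begin{prop}\label{increments}
Every sequence $L\to\infty$ has a subsequence along which the family $(\beta_{n(t),n(t')})_{t<t'}$, indexed by these times, converges in law to a family $(\beta_{t,t'})$. Each $\beta_{t,t'}$ has a limit law of level $h^\vee(t'-t)$. The variables attached to disjoint intervals are independent, and
$$\beta_{0,t'}(\zeta)=\beta_{0,t}(\zeta)\,\beta_{t,t'}(e^{-h^\vee t/2}\zeta).$$
\end{prop}
\begin{proof}
Let $k=\lfloor\sqrt L\rfloor$ and $k\le m\le n=O(L)$. Denote by $\tilde\beta$ the products built from the chain restarted at time $m-k$. Then
$$\tilde\beta_{m-k,n}(\zeta)=\tilde\beta_{m-k,m}(\zeta)\,\tilde\beta_{m,n}(q^k\zeta).$$
Proposition \ref{reflection} applies to the left side and to the first factor. The first factor tends to $1$, since its level tends to zero, and $q^k\to1$. So $\tilde\beta_{m,n}$ is tight, and its limits are limit laws of level $\lim4\pi(n-m)/L$.

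By Proposition \ref{mixing}, the same holds for $\beta_{m,n}$, and $\beta_{m,n}$ is asymptotically independent of $\mathcal F_{m-k}$. Applied to the pair $(m-k,m)$, this also shows that $\beta_{m-k,m}\to1$ in probability when $m\ge2k$. So the products over earlier intervals are $\mathcal F_{m-k}$-measurable, up to a factor which tends to $1$. A diagonal extraction completes the proof.
\end{proof}

Let $w_0$ be a standard Brownian motion on $\p$. Let $w_1,w_2,\dots$ be complex Brownian motions on $\g$ with $\E|(w_k(t)|T)|^2=t|T|^2$, all independent. Define a $G$-valued power series $B_t$, coefficient by coefficient, by $B_0=1$ and
\begin{equation}\label{sde}
dB_t(\zeta)=B_t(\zeta)\circ\Big(\tfrac12dw_0+\sum_{k\ge1}e^{-kh^\vee t/2}\zeta^k\,dw_k\Big).
\end{equation}

\begin{theo}\label{thmB}
Suppose that $g_j\ge g_0$ for all $j$. Then $B_t$ converges in $\D$. As $L\to\infty$, the finite-dimensional distributions of $(\beta_{n(t)}K)_{t\ge0}$ converge on $\mathcal B/K$ to those of $(B_tK)_{t\ge0}$.
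\end{theo}
\begin{proof}
Take a subsequential limit as in Proposition \ref{increments}, with the prescribed times in the dense set. Along a partition, the cosets $\beta_{0,t}K$ have the same joint law as the cosets of the successive products of the independent variables $\beta^\circ_{t,t'}(e^{-h^\vee t/2}\,\cdot)$. This is because the law of $\beta_{t,t'}K$ is $K$-invariant.

The jets of a fixed order of these products form a Markov chain on a Lie group. By Proposition \ref{expansion} and the diffusion approximation, it converges to the jet of \eqref{sde} when the mesh tends to zero. Jets determine the law on $\mathcal B/K$, so every subsequential limit has the stated law.
\end{proof}

\begin{rem}
By \eqref{sde}, $B_t(z)K$ is distributed as a Brownian motion on $G/K$ at time $\tau_z/h^\vee$, where $\tau=h^\vee t$. Hence for an irreducible representation $\pi$ with Casimir eigenvalue $C_\pi$,
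$$\E\Tr\pi\big(B_t(z)B_t(z)^*\big)=\dim\pi\cdot\Big(\frac{e^\tau-|z|^2}{e^{\tau/2}(1-|z|^2)}\Big)^{C_\pi/h^\vee}.$$
This is the exponent of the Wess--Zumino--Witten model at level $-2h^\vee$.
\end{rem}

We turn to the radial part. The first lemma gives the Markov property, and the second one gives the generator.

\begin{lem}\label{markov}
Let $\beta$ have a limit law of level $\tau'$, and let $b$ be deterministic, with $\rad(b,\tau,0)=\lambda$. Then $\rad(b\beta,\tau,\tau')$ has the same law as $\rad(e^{\bar\lambda/2}\beta,\tau,\tau')$.
\end{lem}
\begin{proof}
Choose the function $V$ which defines $\rad(b,\tau,0)$ with monodromy $e^{2\pi i\bar\lambda/\tau}$. Then $\ell=V\zeta^{-\bar\lambda/\tau}$ is single-valued. It is $K$-valued on the unit circle, and $b\ell\in Ke^{\bar\lambda/2}$ on the inner circle.

Now $\rad(b\beta_n,\tau,4\pi n/L)$ is given by the monodromy of a frame $S$ which is $K$-valued on $y=-n$, and such that $bS$ is $K$-valued on the inner circle. Extend $\ell$ to the strips by $\ell(x)$. Then $\ell^{-1}S$ is a frame for the transports $\ell^{-1}\Gamma_j$. It has the same monodromy, and it satisfies the boundary conditions with $e^{\bar\lambda/2}$ in place of $b$. Lemma \ref{gauge} and the continuity of $\rad$ give the result as $L\to\infty$.
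\end{proof}

\begin{lem}\label{radial}
Let $\lambda=\tau\Lambda_0+\bar\lambda$ be interior to $\mathcal C$, let $f$ be smooth, and put $F(b,\tau')=f(\rad(e^{\bar\lambda/2}b,\tau,\tau'))$. Then
$$h^\vee\partial_{\tau'}F(1,0)+\mathcal L[F(e^\xi,0)]=\mathcal Af(\lambda).$$
\end{lem}
\begin{proof}
We have $\rad(e^{\bar\lambda/2},\tau,\tau')=\lambda+\tau'\Lambda_0$, which gives the term $h^\vee\partial_\tau$.

For a small constant $\xi\in\p$, the radial part is given by the Cartan decomposition $e^{\bar\lambda/2}e^\xi\in Ke^{\bar\lambda'/2}K$. So the first sum in $\mathcal L$ gives half the radial Laplacian of $G/K$. With sums over the positive roots of $\g$, this is
$$\tfrac12\Delta+\tfrac12\sum_{\alpha}\coth\tfrac{(\alpha|\lambda)}2\,\partial_\alpha=\tfrac12\Delta+\partial_{\bar\rho}+\sum_\alpha\frac{\partial_\alpha}{e^{(\alpha|\lambda)}-1}.$$

Let $k\ge1$. If $\xi=E\zeta^k$ with $E\in\a+i\a$, then $V=\zeta^{\bar\lambda/\tau}\exp(E'\zeta^k-E'^*\zeta^{-k})$ solves the problem for a suitable $E'\in\a+i\a$. The monodromy is unchanged.

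Finally let $\alpha$ be any root of $\g$, with homomorphism $\iota_\alpha$, and let $e_\alpha$ be the image of $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Take $\xi=\epsilon e_\alpha\zeta^k$ with $\epsilon\in\C$. Look for a solution
$$V=\zeta^{k\alpha^\vee/2}\iota_\alpha(S)\,\zeta^{-k\alpha^\vee/2}\zeta^{\bar\lambda'/\tau},\qquad S\in SU(2),\quad\lambda'-\lambda\in\R\alpha .$$
Put $m=(k\delta-\alpha|\lambda)>0$ and $m'=(k\delta-\alpha|\lambda')$. The condition on the inner circle is
$$\begin{pmatrix}e^{-m/4}&\epsilon e^{-m/4}\\0&e^{m/4}\end{pmatrix}S\begin{pmatrix}e^{m'/4}&0\\0&e^{-m'/4}\end{pmatrix}\in SU(2).$$
It can be met when $2\cosh\frac{m'}2=2\cosh\frac m2+|\epsilon|^2e^{-m/2}$. Hence
$$\lambda'=\lambda-\frac{|\epsilon|^2}{e^m-1}\,\alpha^\vee+O(|\epsilon|^4).$$
Since $|e_\alpha|^2=2/|\alpha|^2$, the two real directions of $\C e_\alpha\zeta^k$ contribute $-\partial_\alpha/(e^m-1)$ to $\mathcal L$. This is the term of \eqref{gen} for the root $k\delta-\alpha$. Every positive real root has now appeared exactly once.
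\end{proof}

\begin{theo}\label{thmX}
Suppose that $g_j\ge g_0$ for all $j$, and let $\lambda_0$ be interior to $\mathcal C$. As $L\to\infty$, the finite-dimensional distributions of $(\lambda^L(n(t)))_{t\ge0}$ converge to those of the space-time Brownian motion with drift $\rho$, started at $\lambda_0$ and conditioned to stay in the affine Weyl chamber.
\end{theo}
\begin{proof}
By Lemma \ref{gauge} we may drop $A_0$ from the strips in \eqref{radbeta}. Along a subsequence given by Proposition \ref{increments}, the process converges to
$$\lambda_t=\rad(e^{\bar\lambda_0/2}\beta_{0,t},\tau_0,h^\vee t).$$
Put $\tau(t)=\tau_0+h^\vee t$ and $b^t(\zeta)=e^{\bar\lambda_0/2}\beta_{0,t}(e^{h^\vee t/2}\zeta)$. Rescaling the annulus gives, for $t<t'$,
$$\lambda_t=\rad(b^t,\tau(t),0),\qquad\lambda_{t'}=\rad\big(b^t\beta_{t,t'},\tau(t),h^\vee(t'-t)\big).$$
The variable $\beta_{t,t'}$ is independent of the past. By Lemma \ref{markov}, $(\lambda_t)$ is therefore a Markov chain along every partition. Its step from $\lambda$ has the law of $\rad(e^{\bar\lambda/2}\beta^\circ_{t,t'},\tau(t),h^\vee(t'-t))$.

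By Proposition \ref{expansion} with $r_0=e^{-\tau_0/2}$, and by Lemma \ref{radial},
$$\E[f(\lambda_{t'})-f(\lambda_t)\mid\lambda_t]=(t'-t)\big(\mathcal Af(\lambda_t)+o(1)\big).$$
This holds for every smooth $f$ with compact support in the interior of $\mathcal C$, locally uniformly in this interior. Since $X$ never reaches the walls, the diffusion approximation shows that these chains converge to $X$ when the mesh tends to zero. At the prescribed times they all coincide with $(\lambda_t)$. So every subsequential limit has the finite-dimensional distributions of $X$.
\end{proof}

\end{document}
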